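\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\tb}{\overline T}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Deconstructing spaces with coherent cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A simply connected space whose mod $p$ cohomology is a coherent ring, finitely generated as an algebra over the Steenrod algebra, fibers over a space with Noetherian cohomology, and the fiber is a $p$-torsion Postnikov piece. This removes the $H$-space hypothesis from the deconstruction theorem of Castellana, Crespo and Scherer. We prove a converse up to connected covers. In particular, every connected cover of a simply connected finite complex has finitely generated cohomology over the Steenrod algebra.
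\end{abstract}

\maketitle

\section*{Introduction}

Finite complexes, classifying spaces of compact Lie groups and Eilenberg--Mac\,Lane spaces of finite type share a finiteness property: their mod $p$ cohomology $H^*(-)$ is finitely generated as an algebra over the Steenrod algebra $\A_p$. How far from these examples can a space with this property be?

For $H$-spaces the answer is known. Extending work of Broto, Crespo and Saumell \cite{BCS}, Castellana, Crespo and Scherer proved in \cite[Theorem~7.3]{CCS1} that such an $H$-space fibers over an $H$-space with finite cohomology, with a $p$-torsion Postnikov piece as fiber. They obtained the converse in \cite{CCS2}, and in \cite{CCS3} they deduced a structure theorem for classifying spaces of loop spaces with Noetherian cohomology. All these results rest on a multiplication.

We replace the multiplication by a condition on the cohomology ring. A graded ring is \emph{coherent} if its finitely generated homogeneous ideals are finitely presented. Noetherian algebras are coherent, and so are infinite tensor products of them, such as polynomial algebras. By Borel's theorem, the cohomology of a connected $H$-space of finite type is therefore always coherent. Below, $QH^*(X)$ is the module of indecomposables and $\U_n$ is the Krull filtration of the category of unstable modules.

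\medskip
\noindent{\bf Theorem~\ref{main}.}
{\it Let $X$ be a simply connected space such that $H^*(X)$ is coherent and finitely generated as an algebra over $\A_p$. Then $X$ is the total space of a fibration
$$F\longrightarrow X\longrightarrow Y,$$
where $H^*(Y)$ is Noetherian and $F$ is a Postnikov piece whose homotopy groups are finite direct sums of cyclic groups $\Z/p^r$ and Pr\"ufer groups $\Z_{p^\infty}$. If $QH^*(X)\in\U_n$, these groups lie in degrees $2$ to $n+1$.}
\medskip

The base can no longer have finite cohomology in general, because of $BS^3$ (see the introduction of \cite{CCS1}). Neither hypothesis can be dropped (Example~\ref{wedge}). Remark~\ref{hspaces} treats finite fundamental groups and explains how the theorem specializes to $H$-spaces.

Up to finitely many homotopy groups, our hypotheses are also necessary (Corollary~\ref{iff}). This follows from the next result.

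\medskip
\noindent{\bf Theorem~\ref{covers}.}
{\it Let $Y$ be a simply connected space, of finite type over $\Z$ or over $\Z_p$, with Noetherian cohomology. Then $H^*(Y\langle m\rangle)$ is finitely generated as an algebra over $\A_p$ for every $m$, and it is coherent for large $m$.}
\medskip

The question of a finiteness property for connected covers of finite complexes goes back to McGibbon and M\o ller \cite{McM}, and is asked in this form in the introduction of \cite{CCS2}. It was answered there for $H$-spaces, and in \cite{CCS3} for the $m$-connected cover of an $(m-1)$-connected complex. Theorem~\ref{covers} answers it for all simply connected finite complexes.

Our plan is that of \cite{CCS1}: compare the Krull filtration with Bousfield's nullification tower, then control the cohomology of the base. Both steps need new arguments. For an $H$-space the evaluation fibration $\map(B\Z/p,X)\to X$ is trivial. We show that coherence forces a cohomological substitute, the flatness of Lannes' $T$ functor at the trivial component, and that this flatness survives iteration. We deduce the following analogue of \cite[Theorem~5.3]{CCS1}.

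\medskip
\noindent{\bf Theorem~\ref{equivalence}.}
{\it For $X$ as in Theorem~\ref{main}, $QH^*(X)$ lies in $\U_n$ if and only if $\Omega^{n+1}X$ is $B\Z/p$-local.}
\medskip

For the second step, we replace the Hopf algebra arguments of \cite{CCS1} by a nilpotence theorem for modules over the cochains of an arbitrary simply connected space of finite type (Theorem~\ref{nilpotence}). It also gives a short proof of an extension of the Dwyer--Wilkerson finiteness theorem \cite{DW} for connected finite loop spaces (Corollary~\ref{dw}).

\medskip
\noindent{\bf Conventions.} We write $B=B\Z/p$, and $V$ is a finite-dimensional $\F_p$-vector space. The superscript $+$ denotes the part of positive degree. The subscript $0$ on a mapping space denotes the component of the constant map. A space is \emph{complete of finite type} if it is connected, nilpotent, $p$-complete and has cohomology of finite type. The $p$-completion of $X$ is $\hat X$.

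\section{Lannes' $T$ functor and coherent algebras}

We follow \cite{Sch} for unstable modules. The functor $T_V$ is left adjoint to $-\otimes H^*(BV)$. It is exact and commutes with tensor products. We write $T=T_{\Z/p}$ and $TM=M\oplus\tb M$. Then $M\in\U_n$ if and only if $\tb^{n+1}M=0$.

For a connected unstable algebra $K$, let $T_V(K)_0$ be the component of $T_VK$ corresponding to the trivial map $K\to H^*(BV)$. It is a functor of $V$, equal to $K$ at $V=0$, and $QT_V(K)_0\cong T_VQK$. If $K$ is finitely generated over $\A_p$, then so is $T_VK$, and $QK$ lies in some $\U_n$ \cite[Lemma~7.1]{CCS1}. Our aim in this section is to show that $T_V(K)_0$ is flat over $K$ when $K$ is also coherent.

The monomials $\alpha=z^\varepsilon y^e$, with $|z|=1$, $y=\beta z$ and $\varepsilon\in\{0,1\}$, form a basis of $H^*(B)$. Let $w(\alpha)$ be $\varepsilon$ plus the sum of the $p$-adic digits of $e$. This \emph{weight} is subadditive on products, is not increased by Steenrod operations, and satisfies $w(\alpha)\le|\alpha|$. We shall use the following observation:
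\begin{equation}\label{digits}
\text{for fixed $i,d\ge1$, if }|\alpha_k|=2ip^k-d\text{ then }w(\alpha_k)\to\infty .
\end{equation}

Write the unit $\eta\colon M\to TM\otimes H^*(B)$ as $\eta(x)=\sum\eta_\alpha(x)\otimes\alpha$. Then $\eta_1$ is the inclusion of $M$, and the $\eta_\alpha(x)$ with $\alpha\ne1$ span $\tb M$. For $1\le i\le p-1$ put $\rho^i_k=\eta_{y^{ip^k}}$. The next lemma is a multiplicative form of the splitting of $\widetilde H^*(B)$ found by Carlsson \cite{Carlsson} and Miller \cite{Miller}.

\begin{lemma}\label{sigma}
To every unstable module $M$ and every $m\in(\tb M)^j$ one can attach elements $\sigma^i_k(m)\in M^{j+2ip^k}$, well defined for large $k$, linear in $m$ and natural in $M$, such that for large $k$:
\begin{enumerate}
\item $\sigma^i_k(a\otimes m)=a\otimes\sigma^i_k(m)$ for $a\in N$ and $a\otimes m\in\tb(N\otimes M)$;
\item $\sum_i\rho^i_k\sigma^i_k(m)=m$.
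\end{enumerate}
\end{lemma}

\begin{proof}
Consider the ungraded ring map from the dual Steenrod algebra to $H^*(B)$ given as follows. For $p$ odd, $\tau_0\mapsto0$, and $\xi_a\mapsto y$, $\tau_a\mapsto z$ for $a\ge1$. For $p=2$, $\xi_1\mapsto0$ and $\xi_a\mapsto z$ for $a\ge2$. Composing it with Milnor's coaction gives a natural and multiplicative map
$$\lambda=\sum\lambda_\alpha\otimes\alpha\colon M\longrightarrow\Bigl(\prod_nM^n\Bigr)\otimes H^*(B).$$
For $m=\sum_t\eta_{\alpha_t}(x_t)$ of degree $j$, with $\alpha_t\neq 1$, let $\sigma^i_k(m)$ be the component of degree $j+2ip^k$ of $\sum_t\lambda_{\alpha_t}(x_t)$. We must check that it vanishes for large $k$ when $m=0$, and that (1) and (2) hold.

Suppose first that $M=H^*(BV)$. Then
$$TM=M\otimes\F_p[\ell_v]/(\ell_v^p-\ell_v),$$
where $v$ runs through a basis of $H^1(BV)$, and $\eta(v)=v\otimes1+\ell_v\otimes z$, $\eta(\beta v)=\beta v\otimes1+\ell_v^{\,}\otimes y$. On algebra generators, $\lambda$ is given by the same formulas with $\ell_v$ replaced by $v_\infty=\sum_{a\ge1}(\beta v)^{p^a}$. Thus, for $h\in M$ and a polynomial $\phi$ without constant term, our recipe reads
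$$\sigma^i_k\bigl(h\,\phi(\ell)\bigr)=h\cdot\phi(v_\infty)_{ip^k},$$
where the subscript selects the part of polynomial degree $ip^k$ in the $\beta v$. Now $v_\infty^p-v_\infty=-(\beta v)^p$, and for large $k$ the number $ip^k-p$ is not a sum of a bounded number of powers of $p$. So the right-hand side only depends, for large $k$, on $\phi$ modulo the $\ell_v^p-\ell_v$. Hence $\sigma^i_k$ is well defined. The formula also proves (1) when $N=H^*(BV')$.

For (2), let $\phi$ be a monomial of degree $r\ge1$, and put $u=\phi(v_\infty)_{ip^k}$. Only monomials of weight at most $r$ occur in $\eta(u)$. By \eqref{digits}, for large $k$,
$$\rho^i_k(hu)=h\,\rho^i_k(u)=c\,h\,\phi(\ell),$$
where $c$ is the number of solutions of $p^{a_1}+\dots+p^{a_r}=ip^k$ with all $a_t\ge1$. If $r\not\equiv i$ mod $p-1$, then $c=0$. Otherwise $\ell^r=\ell^i$, so by the previous paragraph, applied to $V=\Z/p$, the class of $c$ mod $p$ is the same as for $r=i$. In that case $c=1$. This proves (2).

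A free unstable module is reduced, and embeds in a sum of modules $H^*(BV)$ \cite[Chapters~2 and~3]{Sch}. As $\tb$ is exact, the lemma holds for free modules. Finally let $M=F/R$ with $F$ free. An expression for $0\in\tb M$ lifts to an expression for an element of $\tb R$. This element has another expression with all $x_t\in R$, so $\sigma^i_k$ sends it into $R$ for large $k$. Thus $\sigma^i_k$ is well defined on $\tb M$, and (1) and (2) follow by naturality.
\end{proof}

\begin{proposition}\label{flat}
Let $K$ be a connected unstable algebra which is coherent and finitely generated over $\A_p$. Then $T_{V\oplus V'}(K)_0$ is free over $T_{V'}(K)_0$ for all $V$ and $V'$.
\end{proposition}

\begin{proof}
Put $A=T(K)_0$. As $K$ is finitely generated, $A=\epsilon\,TK$ for an idempotent $\epsilon$ of degree $0$. Let $K$ be generated over $\A_p$ in degrees at most $g$. If $x$ is a Steenrod operation on a generator, then $\epsilon\eta(x)$ lies in $A^+\otimes H^*(B)$ and only involves monomials of weight at most $g$. Taking products, we see that for any $x\in K$ an element $\epsilon\eta_\alpha(x)\in A^j$ vanishes unless $w(\alpha)\le gj$. Together with \eqref{digits} this gives, for fixed $b\in K$ and $j$, and for all large $k$,
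\begin{equation}\label{linear}
\epsilon\rho^i_k(bx)=b\cdot\epsilon\rho^i_k(x)\qquad\text{for all $x$ with }|bx|=j+2ip^k .
\end{equation}

We check the equational criterion for flatness of $A$ over $K$. Let $\sum_ta_tm_t=0$ be a homogeneous relation with $a_t\in K$ and $m_t\in A$. By coherence, the syzygies of $(a_t)$ in $K$ are generated by finitely many vectors $b_u$. Write the vector $m=(m_t)$ as $m'+m''$ according to $TK=K\oplus\tb K$. Both $m'$ and $m''$ satisfy the relation, and by Lemma~\ref{sigma}(1) so does $\sigma^i_k(m'')$ for large $k$. Hence
$$m'=\sum_ub_ux_u,\qquad\sigma^i_k(m'')=\sum_ub_ux^i_{u,k}$$
with coefficients in $K$. By Lemma~\ref{sigma}(2) and \eqref{linear}, for large $k$,
$$m=\epsilon m=\sum_ub_u\Bigl(\epsilon x_u+\sum_i\epsilon\rho^i_k(x^i_{u,k})\Bigr).$$
So $A$ is flat, and $\Tor^K_1(A,\F_p)=0$.

Applying $T_{V'}$ to the bar complex gives $\Tor_1^{T_{V'}K}(T_{V'}A,\F_p)=0$. As $T_{\Z/p\oplus V'}(K)_0$ is a direct factor of $T_{V'}A$, it is free over the connected algebra $T_{V'}(K)_0$. We conclude by induction on $\dim V$.
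\end{proof}

\section{Cross effects and the Krull filtration}

In order to descend the Krull filtration we want to replace $K$ by $T(K)_0\otimes_K\F_p$ and to repeat. We do not know that this algebra is coherent. We show instead that flatness itself is inherited. The tool is the simplest case of Pirashvili's vanishing lemma \cite{Pir}.

\begin{lemma}\label{pirashvili}
Let $F_1,F_2$ be functors from vector spaces to vector spaces which vanish at $0$, and let $H$ be an additive functor. Any natural map $\phi\colon H\to F_1\otimes F_2$ is zero.
\end{lemma}

\begin{proof}
Let $\Delta,i_1,i_2\colon V\to V\oplus V$ be the diagonal and the inclusions, and let $p_1,p_2$ be the projections. Apply $(F_1(p_1)\otimes F_2(p_2))\circ\phi$ to the identity $H(\Delta)x=H(i_1)x+H(i_2)x$. The left side gives $\phi(x)$ and the right side gives $0$.
\end{proof}

Let $K$ be as in Proposition~\ref{flat}, and put $A(V)=T_V(K)_0$. Let $\mathbf A(V)$ be the standard simplicial resolution of $A(V)$ by free connected graded-commutative algebras. In each simplicial degree it is free on a graded vector space $E(V)$ of finite type, which is a functor of $V$.

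Given vector spaces $V_1,\dots,V_r$, set $S=\{1,\dots,r\}$, and $V_U=\bigoplus_{i\in U}V_i$ for $U\subseteq S$. The decomposition into cross effects reads $E(V_S)=\bigoplus_{U\subseteq S}E_U$. Here $E_U$ depends only on the $V_i$ with $i\in U$, and vanishes when one of them is zero. Define
$$\mathbf C_U=\mathbf A(V_U)\big/\bigl(\mathbf A(V_{U'})^+:U'\subsetneq U\bigr).$$
This simplicial algebra is levelwise free on $E_U$, and $Q\pi_0\mathbf C_U$ is the corresponding cross effect of $V\mapsto T_VQK$. In particular, if $QK\in\U_n$, then
\begin{equation}\label{poly}
\pi_0\mathbf C_U=\F_p\qquad\text{for }|U|>n .
\end{equation}

Suppose that a simplicial algebra $\mathbf R'$ is levelwise free over a subalgebra $\mathbf R$, with $\mathbf C=\mathbf R'\otimes_{\mathbf R}\F_p$. Then the ideals $\mathbf R^{\ge j}\mathbf R'$ filter $\mathbf R'$ with quotients $\mathbf R^j\otimes\mathbf C$; superscripts refer to the internal degree. We can adjoin the $E_U$ one at a time, in an order refining inclusion. Therefore the subquotient algebras of $\mathbf A(V_S)$ used below have natural filtrations, finite in each internal degree, whose associated graded objects are tensor products of the $\mathbf C_U$.

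We call a simplicial object \emph{discrete} if $\pi_s=0$ for $s>0$. If $\mathbf R$ and $\mathbf R'$ above are discrete, then $\pi_*\mathbf C=\Tor_*^{\pi_0\mathbf R}(\pi_0\mathbf R',\F_p)$.

\begin{proposition}\label{discrete}
All the $\mathbf C_S$ are discrete.
\end{proposition}

\begin{proof}
Suppose not. Let $d>0$ be the least internal degree in which some $\mathbf C_S$, for some $r$ and some $V_i$, is not discrete. Note that $\mathbf C_\emptyset=\mathbf A(0)$ is discrete.

For $r\ge1$, the simplicial algebra
$$\mathbf D=\mathbf A(V_S)\otimes_{\mathbf A(V_{S\setminus\{1\}})}\F_p$$
is discrete by Proposition~\ref{flat}. It is levelwise free on the $E_U$ with $1\in U$. There is thus an exact sequence
$$0\to\mathbf J\to\mathbf D^d\to\mathbf C_S^d\to0,$$
in which $\mathbf J$ has a natural finite filtration with quotients $\bigotimes_{U\ni1}\mathbf C_U^{d_U}$, where $\sum d_U=d$ and $d_S<d$.

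Take the top cross effect of this sequence, that is, the summand killed by each of the $r$ idempotents induced by $V_i\to0\to V_i$. This operation is exact and leaves $\mathbf C^d_S$ unchanged. Let $\mathbf J'$ be its value on $\mathbf J$. The filtration quotients which remain are those for which the sets $U$ with $d_U>0$ cover $S$. Each of them has at least two factors of positive degree, all of degree less than $d$. So it is discrete, and its $\pi_0$ is a tensor product of two functors vanishing at $V_1=0$. It follows that $\mathbf J'$ is discrete, that $\pi_s\mathbf C^d_S=0$ for $s\ge2$, and that there is an injection
\begin{equation}\label{inj}
\pi_1\mathbf C^d_S\hookrightarrow\pi_0\mathbf J'.
\end{equation}
By Lemma~\ref{pirashvili}, $\pi_0\mathbf J'$ has no nonzero subfunctor which is additive in $V_1$.

By \eqref{poly}, $\pi_0\mathbf J'=0$ when $r>nd$. We may therefore choose $r$ maximal such that the functor $t(V_1,\dots,V_r)=\pi_1\mathbf C^d_S$ is nonzero. Write $\mathbf C(V_1,\dots,V_r)$ for $\mathbf C_S$. Then $\mathbf C(V_1\oplus V_1',V_2,\dots)$ is filtered with associated graded
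$$\mathbf C(V_1,V_2,\dots)\otimes\mathbf C(V_1',V_2,\dots)\otimes\mathbf C(V_1,V_1',V_2,\dots).$$
By the choice of $d$ and $r$,
$$\dim t(V_1\oplus V_1',\dots)\le\dim t(V_1,\dots)+\dim t(V_1',\dots).$$
As $t$ vanishes at $V_1=0$, it is additive in $V_1$. This contradicts \eqref{inj}.
\end{proof}

\begin{corollary}\label{iterate}
Put $K_0=K$ and $K_{r+1}=T(K_r)_0\otimes_{K_r}\F_p$. Then $T(K_r)_0$ is free over $K_r$, and $QK_r\cong\tb^rQK$.
\end{corollary}

\begin{proof}
Take all $V_i=\Z/p$, and put $S'=S\cup\{r+1\}$. Assume inductively that $K_r=\pi_0\mathbf C_S$. Let $\mathbf R'$ be the quotient of $\mathbf A(V_{S'})$ by the ideal generated by the $\mathbf A(V_{U\cup\{r+1\}})^+$ with $U\subsetneq S$. Since $T(-)_0$ preserves colimits of connected unstable algebras, $\pi_0\mathbf R'=T(K_r)_0$. Moreover $\mathbf R'$ is levelwise free over $\mathbf C_S$ with quotient $\mathbf C_{S'}$. By Proposition~\ref{discrete} all three are discrete. Hence $\Tor_*^{K_r}(T(K_r)_0,\F_p)=\pi_*\mathbf C_{S'}$ is concentrated in homological degree $0$, where it equals $K_{r+1}$. Finally $Q\pi_0\mathbf C_S$ is the cross effect $\tb^rQK$.
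\end{proof}

\section{Bousfield's nullification tower}

We now translate Corollary~\ref{iterate} into topology. For a pointed connected space $A$, a space $W$ is \emph{$A$-local} if $\map_*(A,W)\simeq*$, and $P_A$ denotes the nullification functor \cite{Dror}. We use the following results.

\begin{itemize}
\item[(L1)] If $W$ is complete of finite type, then $[BV,W]$ is the set of unstable algebra maps $H^*(W)\to H^*(BV)$ \cite[\S3.1]{Lannes}.
\item[(L2)] If $W$ and $\map(BV,W)_0$ are complete of finite type, then $T_V(H^*W)_0\cong H^*(\map(BV,W)_0)$ \cite[\S3.4]{Lannes}.
\item[(L3)] An element of an unstable algebra which is killed by all unstable algebra maps to the $H^*(BV)$ is nilpotent \cite{Sch}.
\item[(M)] If $W$ is nilpotent and $A$ is connected with $\widetilde H_*(A;\Z[1/p])=0$, then $\map_*(A,W)\simeq\map_*(A,\hat W)$ \cite[Theorem~1.5]{Miller}.
\item[(B)] For $k\ge2$ and $W$ connected, the fiber of $P_{\Sigma^kB}W\to P_{\Sigma^{k-1}B}W$ is a $K(P,k)$ with $P$ an abelian $p$-torsion group \cite[Theorem~7.2]{Bous}.
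\end{itemize}

The proof of the next lemma uses the bar filtration of $K(\Z/p,2)$, as Gaudens and Schwartz do in their proof of Kuhn's conjecture \cite{GS}.

\begin{lemma}\label{smash}
A space is $\Sigma B^{\wedge(n+1)}$-local if and only if it is $\Sigma^{n+1}B$-local.
\end{lemma}

\begin{proof}
Since $B$ is connected, $B\wedge A$ is $\Sigma A$-cellular for any $A$. This gives the ``if'' part. For the converse it suffices, by applying it to the spaces $\map_*(\Sigma^iB^{\wedge j},W)$, to show that a $\Sigma B\wedge B$-local space $W$ is $\Sigma^2B$-local.

The cofiber $C$ of $\Sigma B\to K(\Z/p,2)$ is filtered with quotients $\Sigma^kB^{\wedge k}$, $k\ge2$. So $W$ is $C$-local. The space $K(\Z/p,2)$ is a retract of the infinite symmetric product of $B\wedge B$, which is $B\wedge B$-cellular \cite[Chapter~4]{Dror}. So $W$ is $\Sigma K(\Z/p,2)$-local. We conclude with the cofiber sequence $C\to\Sigma^2B\to\Sigma K(\Z/p,2)$.
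\end{proof}

\begin{theorem}\label{equivalence}
Let $X$ be a simply connected space such that $H^*(X)$ is coherent and finitely generated over $\A_p$. Then $QH^*(X)\in\U_n$ if and only if $\Omega^{n+1}X$ is $B$-local.
\end{theorem}

\begin{proof}
Put $K=H^*(X)$. Write $\hat X$ as the limit of a tower of simply connected Postnikov pieces $X_\alpha$, whose homotopy groups are finite $p$-groups, with $K=\colim H^*(X_\alpha)$ (see \cite{Morel}). Put $W_{\alpha,r}=\map_*(B^{\wedge r},X_\alpha)_0$ and $W_{\alpha,0}=X_\alpha$. These are again Postnikov pieces with finite $p$-groups as homotopy groups. So (L2) applies to them, and the Eilenberg--Moore spectral sequence of the fibration
$$W_{\alpha,r+1}\to\map(B,W_{\alpha,r})_0\to W_{\alpha,r}$$
converges \cite{Dwyer}.

We claim that $\colim_\alpha H^*(W_{\alpha,r})=K_r$. If this holds for $r$, the colimit of these spectral sequences has $E_2=\Tor^{K_r}(T(K_r)_0,\F_p)$. By Corollary~\ref{iterate} this is $K_{r+1}$, in homological degree $0$, which proves the claim.

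Now $QK\in\U_n$ if and only if $K_{n+1}=\F_p$. By the Hurewicz theorem for towers, this means that the tower $W_{\alpha,n+1}$ has pro-trivial homotopy groups. These groups being finite, it is equivalent to the contractibility of $\map_*(B^{\wedge(n+1)},\hat X)_0$. By (M), this says that $X$ is $\Sigma B^{\wedge(n+1)}$-local. Lemma~\ref{smash} finishes the proof.
\end{proof}

\begin{proposition}\label{fiber}
Let $X$ be as above, with $QH^*(X)\in\U_n$. Put $Y=P_{\Sigma B}X$, and let $F$ be the fiber of $X\to Y$. The homotopy groups of $F$ lie in degrees $2$ to $n+1$, and are finite direct sums of cyclic groups $\Z/p^r$ and Pr\"ufer groups. The space $Y$ is simply connected and $H^*(Y)$ is of finite type.
\end{proposition}

\begin{proof}
Put $X_k=P_{\Sigma^kB}X$, so that $X_1=Y$ and, by Theorem~\ref{equivalence}, $X_{n+1}=X$. By (B) we have fibrations $K(P_k,k)\to X_k\to X_{k-1}$. So $\pi_kF=P_k$ is $p$-torsion for $2\le k\le n+1$, and the other homotopy groups of $F$ vanish.

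We first show that $\Gamma=\pi_1\map_*(BV,X)_0$ is finite. In the notation of the previous proof, $\Gamma=\lim\pi_1\map(BV,X_\alpha)_0$. This is a pro-$p$ group whose continuous $H^1$ is the degree $1$ part of $T_V(K)_0$. It is therefore topologically finitely generated. Since $\Omega Y$ is $B$-local, we also have $\Gamma=\pi_1\map_*(BV,F)_0$. This group is solvable of finite exponent, because the groups $\widetilde H^*(BV;P_k)$ are killed by $|V|$. A finitely generated dense subgroup of $\Gamma$ is then finite, and so is $\Gamma$.

As $\Sigma B^{\wedge j}$ is a retract of $\Sigma B^j$, the groups $[\Sigma B^{\wedge j},X]$ are finite for all $j\ge1$. Suppose that this holds for $X_k$, with $k\ge2$. By Lemma~\ref{smash}, $X_{k-1}$ is $\Sigma B^{\wedge(k-1)}$-local, so that
$$\Hom(\Z/p,P_k)\cong H^k(\Sigma B^{\wedge(k-1)};P_k)\cong[\Sigma B^{\wedge(k-1)},X_k]$$
is finite. By \cite[Lemma~5.8]{CCS1}, $P_k$ has the required form. The exact sequence
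$$[\Sigma B^{\wedge j},X_k]\to[\Sigma B^{\wedge j},X_{k-1}]\to H^k(B^{\wedge j};P_k)$$
then shows that the finiteness property passes to $X_{k-1}$, and we continue downwards.

In particular $H^*(F)$ is of finite type. By the Serre spectral sequence, so is $H^*(Y)$.
\end{proof}

\section{A nilpotence theorem for cochains}\label{sec:nil}

It remains to prove that $H^*(Y)$ is Noetherian. This section provides the main tool, which is valid for any simply connected space $Y$ that is complete of finite type.

We work with modules over the $E_\infty$-algebra $C^*(Y)$ of mod $p$ cochains. We write $\otimes$ for their derived tensor product, $\one$ for the unit, and $\F_p$ for the cochains on the base point. A map $q\colon W\to Y$ induces $q^*=C^*(W)\otimes-$. By the Eilenberg--Moore theorem, $C^*(W)\otimes C^*(W')\simeq C^*(W\times_YW')$ for spaces of finite type. A module is \emph{perfect} if it lies in the thick subcategory generated by $\one$. Perfect modules are compact and dualizable.

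A module $M$ whose cohomology is bounded below and of finite type is the union of perfect \emph{skeleta} $M_t$, where $M_t/M_{t-1}$ is free on $H^t(M\otimes\F_p)$. They are characterized by two properties: $M_t$ is built from cells of degree at most $t$, and $M/M_t$ has no cohomology in degrees at most $t$. Skeleta are therefore natural and compatible with tensor products.

For a finite sequence $r$ of classes of positive even degree in $H^*(Y)$, the \emph{Koszul module} $\Kos(r)$ is the tensor product of the cones of the $r_i$. The empty sequence gives $\one$. A map $f\colon I\to\one$, with $I$ perfect, is \emph{nilpotent on} a perfect module $M$ if $f^{\otimes s}\otimes M=0$ for some $s$. We recall three standard facts (compare \cite{HPS}).

\begin{itemize}
\item[(K1)] If every $r_i'$ has a power in the ideal $(r)$, then $\Kos(r)$ lies in the thick subcategory generated by $\Kos(r')$.
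\item[(K2)] If $H^*(\Kos(r))$ is finite, then $H^*(Y)$ is a finitely generated $\F_p[r]$-module, hence a Noetherian ring. This is Nakayama's lemma, applied to one cone at a time.
\item[(K3)] The map $f$ is nilpotent on $M$ if and only if $\Theta_f\otimes M=0$, where $\Theta_f$ is the telescope of $\one\to I^\vee\to(I^\vee)^{\otimes2}\to\cdots$. Such $M$ therefore form a thick subcategory.
\end{itemize}

We start with Eilenberg--Mac\,Lane spaces. The proof is a vanishing line argument in the manner of Hopkins and Smith \cite{HS}.

\begin{lemma}\label{em}
Let $Y=K(\Z/p,d)$ with $d\ge2$. Let $f\colon I\to\one$ be a map with $I$ perfect and $f\otimes\F_p=0$. Then $f$ is nilpotent on some Koszul module.
\end{lemma}

\begin{proof}
By Cartan's constructions \cite{Cartan}, the differential graded algebra $C_*(\Omega Y)$ is quasi-isomorphic to a tensor product of algebras $\Gamma_i=\Lambda(z_i)$ or $\F_p[z_i]/(z_i^p)$ with zero differential. There are finitely many $z_i$ in each degree. So $C^*(Y)$ is equivalent, as an associative algebra, to the tensor product of the cobar constructions $\mathcal B_i$ on the duals of the $\Gamma_i$. Each $H^*(\mathcal B_i)$ is finite over a polynomial algebra $\F_p[x_i]$, with $x_i$ of even degree.

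Let $I$ be a retract of a finite module with cells in degrees at most $a$, where $a\geq 1$. Write $C^*(Y)\simeq\mathcal B'\otimes_{\F_p}\mathcal B''$, where $\mathcal B'$ collects the finitely many factors with $|z_i|\le a$. The augmentation ideal $\mathfrak m$ of $\mathcal B''$ then lies in degrees greater than $a$. Put $P=\F_p\otimes_{\F_p}\mathcal B''$. This module is perfect, because $\F_p\otimes_{\mathcal B'}\F_p$ is finite.

The submodules $P_s=\F_p\otimes_{\F_p}\mathfrak m^s$ of $P$ lie in degrees at least $s(a+1)$, and the action on $P_s/P_{s+1}$ factors through the augmentation. By adjunction, a map which vanishes after $-\otimes\F_p$ composes trivially with any map to $P_s/P_{s+1}$. Now $f^{\otimes s}\otimes P$ is a composite of $s$ such maps, so it lifts to $P_s$. Its source is a retract of a module with cells in degrees at most $as+b$, where $b$ only depends on $P$. The lift is therefore zero for $s>b$, and $f$ is nilpotent on $P$.

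Let $x=(x_1,\dots,x_c)$ be the classes coming from $\mathcal B'$. By (K3) it remains to show that $\Kos(x)$ lies in the thick subcategory generated by $P$. Let $\mathcal T$ be the localizing subcategory of modules on whose cohomology all these $x_i$ act locally nilpotently. It contains $P$ and $\Kos(x)$.

Suppose that $M\in\mathcal T$ and that $\RHom(P,M)=\RHom_{\mathcal B'}(\F_p,M)$ vanishes. The $\mathcal B'$-module $\bigotimes_i\mathcal B_i/x_i$ has finite cohomology, so it is finitely built from $\F_p$. Thus $\RHom_{\mathcal B'}(\bigotimes_i\mathcal B_i/x_i,M)=0$. This complex is obtained from $M$ by taking successively the fibers of $x_1,\dots,x_c$. At each stage $x_i$ acts locally nilpotently on cohomology, so its fiber vanishes only if that stage does. Hence $M=0$.

So $P$ is a compact generator of $\mathcal T$. Every compact module in $\mathcal T$ then lies in the thick subcategory generated by $P$ \cite{Neeman}.
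\end{proof}

The next lemma is the inductive step. Its first half adapts the depth argument of Duflot \cite{Duflot} and Broto--Henn \cite{BH}.

\begin{lemma}\label{step}
Let $q\colon W\to Y$ be the fiber of an essential map $\kappa\colon Y\to K(\Z/p,d)$. Let $f\colon I\to\one$ be a map of $C^*(Y)$-modules with $I$ perfect. If $q^*f$ is nilpotent on a Koszul module over $W$, then $f$ is nilpotent on a Koszul module over $Y$.
\end{lemma}

\begin{proof}
Let $q^*f$ be nilpotent on $\Kos(r')$. The group $G=K(\Z/p,d-1)$ acts on $W$ over $Y$, by a map $\mu\colon G\times W\to W$. Put $H=H^*(G)$.

\emph{Step 1: $q^*f$ is nilpotent on $q^*\Kos(r)$ for some sequence $r$ in $H^*(Y)$.}

The image of $H^*(W)\to H$ is a subalgebra and a subcomodule. As $H$ is cocommutative, it is a Hopf subalgebra. Choose a finitely generated Hopf subalgebra $S_0$ of this image containing the restrictions of the $r_i'$. By the theorems of Borel and Milnor--Moore \cite{MM}, $S_0$ is finite and free over a polynomial algebra $\F_p[s_1,\dots,s_c]$ on classes of even degree, and $H$ is free over $S_0$. Lift the $s_i$ to classes $\tilde s_i\in H^*(W)$.

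The kernel of $H^*(W)\to H$ lies in the radical of the ideal generated by $H^+(Y)$. Indeed, let $\varphi\colon H^*(W)\to H^*(BV)$ be a map of unstable algebras which kills $H^+(Y)$. By (L1) it comes from a map $BV\to W$ which is null in $Y$, and which therefore lifts to $G$. So $\varphi$ kills the kernel, and we apply (L3) to the quotient of $H^*(W)$ by that ideal.

Consequently there is a finite sequence $r$ in $H^*(Y)$ such that each $r_i'$ has a power in the ideal $(\tilde s,q^*r)$. Put $M=q^*(\Theta_f\otimes\Kos(r))$. By (K1) and (K3), $M\otimes\Kos(\tilde s)=0$.

Since $M$ is pulled back from $Y$, the action and the unit of $G$ exhibit $H^*(M)$ as a retract of $H\otimes H^*(M)$. This is a retraction of $H^*(W)$-modules, where $H^*(W)$ acts on $H\otimes H^*(M)$ through $\mu^*$. Filter $H\otimes H^*(M)$ increasingly by the degree in $H$. On the associated graded, $\tilde s_i$ acts as $s_i\otimes1$. So $H\otimes H^*(M)$ is free over $\F_p[\tilde s]$, and $H^*(M)$ is projective. Thus
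$$H^*(M)/(\tilde s)=H^*(M\otimes\Kos(\tilde s))=0.$$
A submodule of a free $\F_p[\tilde s]$-module is $(\tilde s)$-adically separated, so $M=0$. Step 1 follows from (K3).

\emph{Step 2.} Put $N=\Kos(r)$, and choose $s$ such that $g=f^{\otimes s}\otimes N$ satisfies $q^*g=0$. As $C^*(W)=\kappa^*\F_p$, the composite of $g$ with $N\to N\otimes\kappa^*\F_p$ is zero. By compactness, we can replace $\F_p$ here by one of its skeleta $C$, as a module over the cochains of $K(\Z/p,d)$. Let $\phi\colon J\to\one$ be the fiber of the bottom cell $\one\to C$. Then $g$ factors through $N\otimes\kappa^*\phi$, and $\phi\otimes\F_p=0$.

By Lemma~\ref{em}, $\phi^{\otimes t}\otimes\Kos(x)=0$ for some $t$ and $x$. Hence $g^{\otimes t}\otimes\Kos(\kappa^*x)=0$. So $f$ is nilpotent on the Koszul module $N^{\otimes t}\otimes\Kos(\kappa^*x)$.
\end{proof}

\begin{theorem}\label{nilpotence}
Let $Y$ be simply connected and complete of finite type. Let $f\colon I\to\one$ be a map of perfect $C^*(Y)$-modules with $f\otimes\F_p=0$. Then $f$ is nilpotent on some Koszul module.
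\end{theorem}

\begin{proof}
By killing nonzero cohomology classes one at a time, in a diagonal order, we construct a tower $Y=Y_0\leftarrow Y_1\leftarrow\cdots$ of fibrations as in Lemma~\ref{step} with $\colim C^*(Y_j)\simeq\F_p$. All the $Y_j$ are simply connected and complete of finite type. Since $I$ is compact, $f$ becomes zero over some $Y_j$. There it is nilpotent on the Koszul module $\one$. Apply Lemma~\ref{step} $j$ times.
\end{proof}

The following consequence is not needed later. For contractible $W$ it is the theorem of Dwyer and Wilkerson \cite{DW} for connected finite loop spaces.

\begin{corollary}\label{dw}
Let $\Phi\to W\to Y$ be a fibration with $Y$ simply connected. If $H^*(\Phi)$ and $H^*(W)$ are finite and nonzero, then $H^*(Y)$ is Noetherian.
\end{corollary}

\begin{proof}
By the Serre spectral sequence $H^*(Y)$ is of finite type, and we may work over $\hat Y$. The module $N=C^*(W)$ is perfect. The fiber $f\colon I\to\one$ of $\one\to N$ satisfies $f\otimes\F_p=0$, so $f^{\otimes s}\otimes\Kos(r)=0$ for some $s$ and $r$. Then $\Kos(r)$ is a retract of $\operatorname{cone}(f^{\otimes s})\otimes\Kos(r)$, which is finitely built from $N$. So $H^*(\Kos(r))$ is finite, and (K2) applies.
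\end{proof}

\section{Principal fibrations and connected covers}\label{sec:covers}

In this section $Y$ is simply connected and complete of finite type, and $\Omega Y$ is $B$-local. We fix $m\ge2$ and study the principal fibration
$$G=\Omega(Y[m])\longrightarrow Z=Y\langle m\rangle\longrightarrow Y,$$
where $Y[m]$ is the Postnikov section. We show that it behaves as if its fiber were finite.

Put $H=H^*(G)$. Since $G$ is an $H$-Postnikov piece of finite type, $H$ is finitely generated over $\A_p$ by \cite[Proposition~3.7 and Corollary~3.8]{CCS2}. Let $S$ be the image of $H^*(Z)\to H$. The action of $G$ on $Z$ shows that $\Delta(S)\subseteq H\otimes S$.

\begin{lemma}\label{finite}
The algebra $L=H\otimes_S\F_p$ is finite.
\end{lemma}

\begin{proof}
The fiber of $G\to Z$ is $\Omega Y$, which is $B$-local. So $\map_*(B,G)\to\map_*(B,Z)$ is injective on components, and is an equivalence on the components of the constant maps. By (L1), the first property shows that the only map of unstable algebras $L\to H^*(B)$ is the trivial one. Hence $TL=T(L)_0$.

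Put $D=\map_*(B,G)_0$, a Postnikov piece whose homotopy groups are finite $p$-groups. By the second property, the actions of $G$ induce compatible equivalences
$$D\times G\simeq\map(B,G)_0,\qquad D\times Z\simeq\map(B,Z)_0 .$$
By (L2),
$$TL\cong\bigl(H^*(D)\otimes H\bigr)\otimes_{H^*(D)\otimes H^*(Z)}\F_p\cong L .$$
Thus $\tb L=0$, and $L$ is locally finite. It is then generated as an algebra by finitely many elements, which are nilpotent.
\end{proof}

By a \emph{Hopf module} we mean a non-negatively graded $S$-module $M$ with an $H$-coaction $\psi\colon M\to H\otimes M$ such that $\psi(sx)=\Delta(s)\psi(x)$. We write $\overline M=M/S^+M$. The following argument is that of \cite[Theorem~4.4]{MM}.

\begin{lemma}\label{hopf}
Every Hopf module is free over $S$.
\end{lemma}

\begin{proof}
A graded section of $M\to\overline M$ gives a surjection $S\otimes\overline M\to M$. Compose it with $M\to H\otimes M\to H\otimes\overline M$. Since $\Delta(s)\in s\otimes1+H\otimes S^+$, the composite sends $s\otimes\bar x$ to $s\otimes\bar x$ plus terms of lower degree in $\overline M$. It is therefore injective.
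\end{proof}

Let $\ell$ be the top degree of $L$. Put $R=C^*(Z)$, a $C^*(Y)$-module with skeleta $R_t$ and $R_0=\one$. For a perfect module $M$, the filtration of $R\otimes M$ by the $R_t\otimes M$ gives the Serre spectral sequence with coefficients in $M$,
$$E_2=H\otimes H^*(M)\Longrightarrow H^*(R\otimes M).$$
We call the degree in $H$ the \emph{row}. The differential $d_r$ lowers the row by $r-1$.

\begin{proposition}\label{rows}
Each $E_r$ is a free $S$-module generated in rows at most $\ell$, and $\overline E_{r+1}$ is the homology of $\overline E_r$. A class of $H^*(M)$ which vanishes in $H^*(R\otimes M)$ already vanishes in $H^*(R_\ell\otimes M)$.
\end{proposition}

\begin{proof}
The spectral sequence is a module over the one for $M=\one$, in which $S$ consists of permanent cycles. The action $G\times Z\to Z$ is a map over $Y$, so it induces a compatible coaction of $H$. Thus the $E_r$, their cycles and their boundaries are Hopf modules, graded by the row. By Lemma~\ref{hopf} they are all free over $S$, and $-\otimes_S\F_p$ commutes with taking homology. Since $\overline E_2=L\otimes H^*(M)$, every $\overline E_r$ lies in rows at most $\ell$.

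A differential is $S$-linear, and $S^+E_r$ is zero in row $0$. So all nonzero differentials into row $0$ start in rows at most $\ell$. This is the last assertion.
\end{proof}

\begin{theorem}\label{covers}
Let $Y$ be a simply connected space, of finite type over $\Z$ or over $\Z_p$, with Noetherian cohomology. Then $H^*(Y\langle m\rangle)$ is finitely generated over $\A_p$ for every $m$. It is coherent as soon as $H^*(Y)$ is generated as an algebra in degrees at most $m$.
\end{theorem}

\begin{proof}
For such spaces completion commutes with connected covers, so we may assume that $Y$ is complete, and that $m\ge2$. By Theorem~\ref{equivalence} with $n=0$, the space $\Omega Y$ is $B$-local. Apply Proposition~\ref{rows} to $M=\one$. The $\overline E_r$ are finitely generated $H^*(Y)$-modules, and $d_r=0$ for $r>\ell+1$. Hence $E_\infty$ is a finitely generated module over $S\otimes H^*(Y)$.

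For the first assertion it remains to see that $S$ is finitely generated over $\A_p$. In degrees greater than $2\ell$ we have $(H^+)^2=S^+H^+$. As $H$ is free over $S$ on a basis containing $1$, we also have $S^+\cap S^+H^+=(S^+)^2$. So $QS\to QH$ has finite kernel. Submodules of finitely generated unstable modules are finitely generated \cite[Theorem~1.8.1]{Sch}, so $QS$ is finitely generated.

Suppose now that $H^*(Y)$ is generated in degrees at most $m$. Then $H^+(Y)$ maps to zero in $H^*(Z)$ and acts trivially on $E_\infty$. So $\overline E_\infty$ is finite. Each column of $E_\infty$ is a Hopf module. Hence the Serre filtration of $H^*(Z)$ is a finite filtration by ideals, whose quotients are finitely generated free $S$-modules. In particular the kernel of $H^*(Z)\to S$ is a finitely generated ideal. The ring $S$ is coherent, because $H$ is coherent and free over $S$. So $S$ is a coherent $H^*(Z)$-module, and so is the iterated extension $H^*(Z)$.
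\end{proof}

\section{Spaces with coherent and finitely generated cohomology}

We can now assemble the pieces. Coherence is used a second time here, to show that classes of high degree die on a fixed connected cover.

\begin{theorem}\label{main}
Let $X$ be a simply connected space such that $H^*(X)$ is coherent and finitely generated as an algebra over $\A_p$. Then in the fibration
$$F\longrightarrow X\longrightarrow Y=P_{\Sigma B\Z/p}X$$
the algebra $H^*(Y)$ is Noetherian, and $F$ is a Postnikov piece whose homotopy groups are finite direct sums of cyclic groups $\Z/p^r$ and Pr\"ufer groups $\Z_{p^\infty}$. If $QH^*(X)\in\U_n$, these groups lie in degrees $2$ to $n+1$.
\end{theorem}

\begin{proof}
The assertions on $F$ are Proposition~\ref{fiber}. All three spaces are simply connected, so we may replace the fibration by its $p$-completion. Then $Y$ is complete of finite type, $\Omega Y$ is $B$-local by (M), and $F$ has no homotopy above degree $n+2$.

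Choose $m\ge n+3$ such that $K=H^*(X)$ is generated over $\A_p$ in degrees at most $m$. Then $Z=Y\langle m\rangle\simeq X\langle m\rangle$. The map $Z\to Y$ factors through $X$, and $K\to H^*(Z)$ is zero in positive degrees. We use the notation of Section~\ref{sec:covers}.

Let $M$ be a perfect $C^*(Y)$-module, and consider the maps
$$H^*(M)\longrightarrow H^*(C^*(X)\otimes M)\longrightarrow H^*(R\otimes M).$$
The module $C^*(X)\otimes M$ is perfect over $C^*(X)$. Since $K$ is coherent, finitely presented $K$-modules are closed under kernels, cokernels and extensions. So the middle term is a finitely generated $K$-module. The second map is $K$-linear and $K^+$ acts trivially on its target, so it has finite image. Thus all classes of large degree in $H^*(M)$ vanish in $H^*(R\otimes M)$. By Proposition~\ref{rows} they vanish in $H^*(R_\ell\otimes M)$.

Let $f\colon I\to\one$ be the fiber of $\one\to R_\ell$. The module $I$ is perfect and $f\otimes\F_p=0$. We have just shown that $f\otimes M$ is surjective on cohomology in large degrees, for every perfect $M$. Applying this to $M$, $I\otimes M$, \dots, $I^{\otimes(s-1)}\otimes M$, we see that the same holds for $f^{\otimes s}\otimes M$.

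By Theorem~\ref{nilpotence}, $f^{\otimes s}\otimes\Kos(r)=0$ for some $s$ and $r$. So $H^*(\Kos(r))$ vanishes in large degrees, and is therefore finite. By (K2), $H^*(Y)$ is Noetherian.
\end{proof}

Combining this with Theorem~\ref{covers}, we obtain a characterization.

\begin{corollary}\label{iff}
Let $X$ be simply connected and complete of finite type. The following are equivalent:
\begin{enumerate}
\item $H^*(X\langle m\rangle)$ is coherent and finitely generated over $\A_p$ for some $m\ge1$;
\item the same holds for all large $m$;
\item $X\langle m\rangle\simeq Y\langle m\rangle$ for some $m$ and some simply connected $p$-complete space $Y$ with Noetherian cohomology. \qed
\end{enumerate}
\end{corollary}

\begin{remark}\label{hspaces}
The fibration with Noetherian base also exists when $\pi=\pi_1X$ is a finite $p$-group. Since $\F_p[\pi]$ is an iterated extension of trivial modules, the cohomology of the universal cover $\widetilde X$ is a finitely presented $H^*(X)$-module. So Theorem~\ref{main} applies to $\widetilde X$. Fiberwise nullification over $B\pi$ gives a fibration $F\to X\to Y$, where the universal cover $\widetilde Y$ has Noetherian cohomology. Evens' argument \cite{Evens} shows that $H^*(Y)$ is Noetherian: norms provide a finitely generated subalgebra $N\subseteq H^*(Y)$ over which $H^*(\widetilde Y)$ is finite, and then the $E_2$-term $H^*(\pi;H^*(\widetilde Y))$ is finite over $H^*(B\pi)\otimes N$.

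A complete $H$-space of finite type is the product of a completed torus and an $H$-space with finite fundamental group. Up to completion, our result therefore applies to all the spaces of \cite[Theorem~7.3]{CCS1}. For them $P_{\Sigma B}X$ is an $H$-space with Noetherian cohomology, and \cite{BCS} gives the last step down to a base with finite cohomology.
\end{remark}

We end by showing that both hypotheses are needed. If $X$ fibers over a simply connected space with Noetherian cohomology, with a Postnikov piece as fiber, then some iterated loop space of $X$ is $B$-local by Theorem~\ref{equivalence}.

\begin{example}\label{wedge}
The cohomology of $BU$ is coherent. By Bott periodicity, no iterated loop space of $BU$ is $B$-local.

The cohomology of $X=K(\Z/p,2)\vee K(\Z/p,2)$ is generated over $\A_p$ by two classes. It is not coherent, since the annihilator of a fundamental class is not finitely generated. The bar filtration shows that $P_{\Sigma B}X\simeq*$. If some iterated loop space of $X$ were $B$-local, then $X$ would be a Postnikov piece by (B). So would be $\Sigma B\wedge B$, the fiber of $X\to K(\Z/p,2)\times K(\Z/p,2)$. This is impossible: a simply connected Postnikov piece of finite type with nontrivial mod $p$ cohomology has a non-nilpotent class of positive degree \cite{Grodal}, whereas a suspension has none.
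\end{example}

\end{document}
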